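\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp limits on the environmental suppression of critical behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Velazquez and Curilef argued from an extended fluctuation theorem that a magnetic feedback can remove both the divergence of the correlation length $\xi$ and spontaneous symmetry breaking. We determine how far this is possible in their test case, the 2D Ising model. We prove a fluctuation inequality for the two-point function that holds for \emph{every} environment. It gives the least free energy per spin needed to impose a correlation length $\xi$, which is of order $\xi^{-2}$ at the critical temperature and of order $\xi^{-1}$ below it. For magnetic feedback we prove that $\xi$ is comparable to the side $\ell$ of the region served by one feedback loop, however strong the loop is. Critical correlations at distance $|x|$ change by a relative amount $O(|x|/\ell)$. Thus a single global loop reduces the fluctuations of the total magnetization as predicted, but it removes neither the divergence of $\xi$ nor long-range order.
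\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{critical point} is recognized by two features: the order parameter has anomalously large fluctuations, and the correlation length $\xi$ diverges. Under Boltzmann--Gibbs (BG) distributions the two go together. Velazquez and Curilef \cite{VC} asked what happens when the environment reacts to the system. For $N$ spins with magnetization $M$ in a field $H=-\lambda M/N$, their extended equilibrium fluctuation theorem (EFT) \cite{VC2} gives
\begin{equation}\label{eft}
\frac{N}{\beta\av{M^2}}=\lambda+\frac{N}{\chi_T},
\end{equation}
where $\chi_T$ is the susceptibility. Since $\av{M^2}/N$ stays finite, they concluded that $\xi$ stays finite too and that symmetry breaking is suppressed. They supported this with simulations of a $25\times25$ Ising lattice. In this work we replace that qualitative picture by two-sided bounds. We confirm (\ref{eft}) at the critical point and prove that the conclusion about $\xi$ fails for this feedback. We then show which feedbacks do bound $\xi$, and what any environment must pay to do so.

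Our arguments belong to the theory of equivalence of ensembles. Linear feedback is a Gaussian ensemble \cite{CH,CETT}. A change of distribution with subextensive relative entropy is known to leave the local limits Gibbsian \cite{DSZ,Geo}, but this concerns fixed distances and gives no rate. The quantitative versions we know assume strong mixing, a finite correlation length or Gaussian concentration \cite{CM,BC,CCR}, and these assumptions fail at the critical point. Critical correlations at fixed magnetization have been studied by functional renormalization and simulation \cite{RRB}. The closest rigorous work concerns the scaling limit of $M$ without feedback: Camia, Garban and Newman bounded its characteristic function \cite{CGN}, and its density in a window of the plane was recently shown to be positive and its tails determined \cite{Dens}. Below the critical temperature, phase separation at fixed $M$ is well understood \cite{DKS,IS}, and our results there are a counterpart for arbitrary environments. To our knowledge the critical bounds are new, even for the ensemble with $M=0$.

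Section 2 presents the fluctuation inequality, its first consequences and its proof. Section 3 treats magnetic feedback. Section 4 contains concluding remarks.

\section{Fluctuation inequality for an arbitrary environment}

Let $\mu$ be the zero-field BG distribution of the Ising model, $U=-\sum_{\av{ij}}\sigma_i\sigma_j$, on an $L\times L$ torus. We take $L$ even and large, and put $N=L^2$. Any environment, once its variables are summed out, leaves some distribution $\nu$ of the spins. Its \emph{cost} is
\[
I=\sum_\sigma\nu(\sigma)\log\frac{\nu(\sigma)}{\mu(\sigma)},
\]
which is $\beta$ times the excess of the free energy of $\nu$ over that of $\mu$. We write $\varepsilon=(1+I)/N$. Let $G(x)$ be the usual two-point function of the infinite lattice, and let
\[
G_\nu(x)=\frac1N\sum_y\av{\sigma_y\sigma_{y+x}}_\nu .
\]
If $\nu$ is symmetric under spin reversal, this is also the connected function. We define $\xi$ as the largest $n\le L/2$ such that $G_\nu(x)\ge G(x)/2$ for all $|x|\le n$. Here $|x|$ is the maximum norm. The positive constants $c,C$ depend only on $\beta$ unless stated otherwise, and $f\asymp g$ means $cg\le f\le Cg$.

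\begin{theorem}\label{T1}
Let $\nu$ be any distribution and let $1\le|x|\le L/32$.
\begin{itemize}
\item[(a)] If $\beta=\beta_c$ and $u=|x|\sqrt\varepsilon\le c$, then
\begin{equation}\label{main}
\left|\frac{G_\nu(x)}{G(x)}-1\right|\le Cu\sqrt{\log(1/u)} .
\end{equation}
\item[(b)] If $\beta>\beta_c$ and $\varepsilon\le c$, then
$|G_\nu(x)-G(x)|\le C\big(|x|\varepsilon+\sqrt\varepsilon\log(1/\varepsilon)\big)$.
\item[(c)] For $C\le n\le cL$, the least cost of a distribution with $\xi\le n$ satisfies
\[
I_{\min}\asymp N/n^2\quad(\beta=\beta_c),\qquad I_{\min}\asymp N/n\quad(\beta>\beta_c).
\]
These orders are attained by symmetric distributions whose two-point function vanishes at all distances larger than $n$.
\end{itemize}
\end{theorem}

Three consequences are immediate:
\begin{itemize}
\item No environment with subextensive cost keeps $\xi$ bounded when $\beta\ge\beta_c$.
\item An arbitrarily small cost per spin suffices to remove all long-distance two-point correlations, without favoring either sign of the magnetization.
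\item The right side of (\ref{main}) is optimal, including its logarithm. Take $\nu$ to be the BG distribution at $\beta_c-t$, let $x$ be a lattice unit vector and let $L\to\infty$. By Onsager's solution \cite{MW}, $\varepsilon\asymp t^2\log(1/t)$, and both sides are of order $t\log(1/t)$.
\end{itemize}

The proof uses the FKG and Griffiths inequalities and the Fortuin--Kasteleyn (FK) representation \cite{Gri}. Bonds between equal spins are opened with probability $1-e^{-2\beta}$. Given the bonds, the open clusters carry independent fair signs. Let $\phi$ be the law of the bonds on the infinite lattice, so that $G(x)=\phi(0\leftrightarrow x)$. Put $\Lambda_r=\{|z|\le r\}$ and $\partial\Lambda_r=\{|z|=r\}$. Let $\pi_1(r)$ be the mean of $\sigma_0$ when $\partial\Lambda_r$ is fixed to $+1$. We need the following known facts, the first four at $\beta_c$.
\begin{itemize}
\item[(P1)] Under any boundary condition, with probability at least $c$ no open path joins $\Lambda_r$ to $\partial\Lambda_{2r}$ \cite{DHN}.
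\item[(P2)] $G(x)\asymp|x|^{-1/4}$ and $\pi_1(r)\le C(1+r)^{-1/8}$ \cite{MW,DHN}.
\item[(P3)] If $A$ depends on the bonds of $\Lambda_r$ and $A'$ on those outside $\Lambda_R$, with $R\ge2r$, then
\[
|\phi(A\cap A')-\phi(A)\phi(A')|\le C(r/R)\,\phi(A)\phi(A').
\]
This is Theorem 1.6(ii),(v) of \cite{DM}, combined with the fact that a boundary at distance $R$ has an influence of order $1/R$ on one bond \cite{HS}.
\item[(P4)] The annulus between $\Lambda_r$ and $\partial\Lambda_R$ has two open crossings that are not connected within it with $\phi$-probability at most $C(r/R)^{1+c}$. This follows from Theorem 1.6(ii),(iv) of \cite{DM}, from \cite{HS}, and from quasi-multiplicativity \cite{CDH}.
\item[(P5)] If $\beta>\beta_c$, then under any boundary condition on $\Lambda_r$ a dual-open path joins its center to its boundary with probability at most $Ce^{-cr}$. This is the subcritical decay of \cite{DRT}, applied to the dual model.
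\end{itemize}

We first control the effect of \emph{arbitrary} boundary spins at $\beta_c$. The next lemma is a standard type of consequence of the crossing estimates.

\begin{lemma}\label{L1}
There is an integer $K_0$ such that, whatever the spins $\tau$ on $\partial\Lambda_{K_0R}$, the conditional law of the spins in $\Lambda_R$ lies between $c$ and $C$ times their law on the infinite lattice.
\end{lemma}

\begin{proof}
Let $Z(\eta,\tau)$ be the partition function of the annulus with inner spins $\eta$ and outer spins $\tau$. Let $\phi'$ be $\phi$ conditioned on all bonds in $\Lambda_R$ and along $\partial\Lambda_{K_0R}$ being open. Let $E$ be the event that no open path of the annulus joins two opposite boundary spins. By the FK expansion, $Z(\eta,\tau)$ is proportional to $\phi'(E)$ up to a factor $2$, which comes from wiring the two boundaries separately.

Let $E_1$ and $E_2$ impose the same condition only on paths inside $\Lambda_{2R}$ and outside $\Lambda_{K_0R/2}$, respectively. Then $E_1$ involves only $\eta$, and $E_2$ only $\tau$. Since $E\subset E_1\cap E_2$, (P3) gives $\phi'(E)\le C\phi'(E_1)\phi'(E_2)$ for large $K_0$. Conversely, $E$ holds if $E_1$ and $E_2$ hold and neither of these two subannuli is crossed. All four events are decreasing, so FKG and (P1) give $\phi'(E)\ge c\phi'(E_1)\phi'(E_2)$.

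Thus $Z(\eta,\tau)$ factorizes up to constants, and the conditional laws for any two choices of $\tau$ are comparable. Averaging over one of them proves the lemma.
\end{proof}

Fix $x$, and let $r$ run through $1,3,9,\dots$ If $r\le2|x|$, let $V_r$ be the set of sites at distance less than $r$ from $\{0,x\}$. If $r>2|x|$, let $V_r=\Lambda_{r-1}$. These sets increase with $r$. Let $g_r$ be the BG mean of $\sigma_0\sigma_x$ given the spins outside $V_r$.

\begin{lemma}\label{L2}
At $\beta_c$, for all outside spins, $|g_r-G(x)|\le Ca(r)$, where
$a(r)=\min\{r^{-1/4},\,|x|^{3/4}/r\}$.
\end{lemma}

\begin{proof}
Suppose first that $r\le16K_0|x|$. Then $V_r$ contains the two non-adjacent boxes of sites at distance less than $\rho=\lfloor\min(r,|x|)/2\rfloor$ from $0$ and from $x$. Conditioning outside them gives $|g_r|\le\pi_1(\rho)^2$, and (P2) proves the claim.

For larger scales, let $h_R(\tau)$ be the mean of $\sigma_0\sigma_x$ given the spins $\tau$ on $\partial\Lambda_R$, where $R\ge8|x|$. By Griffiths' inequalities $h_R(\tau)\le h_R(+)$. Put $\rho_j=2^{j+1}|x|$ for $0\le j\le J$, with $J$ maximal subject to $4\rho_J\le R$. Let $A_j$ be the event that $j$ is the least index for which $0\leftrightarrow x$ inside $\Lambda_{\rho_j}$. Let $A'$ be the event that both sites are connected to $\partial\Lambda_{\rho_J}$, but not to each other inside $\Lambda_{\rho_J}$.

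Each of these events requires an arm from $0$ and an arm from $x$ to distance $\lfloor|x|/3\rfloor$. In addition, $A_j$ with $j\ge2$ requires the event of (P4) between radii $\rho_0$ and $\rho_{j-1}$, and $A'$ requires it between $\rho_0$ and $\rho_J$. Conditioning on the bonds outside the two small boxes, we get
\[
\phi(A_j)\le C|x|^{-1/4}2^{-(1+c)j},\qquad \phi(A')\le C|x|^{-1/4}2^{-J}.
\]
Now $h_R(+)$ is the probability that $0\leftrightarrow x$ given that all bonds along $\partial\Lambda_R$ are open. By (P3) and $\sum_j\phi(A_j)\le G(x)$,
\begin{equation}\label{plus}
h_R(+)\le\sum_j\Big(1+C\frac{\rho_j}{R}\Big)\phi(A_j)+C\phi(A')\le G(x)+C\frac{|x|^{3/4}}{R}.
\end{equation}
With $R=r$ this is the required upper bound on $g_r$.

For the lower bound take $R=\lfloor r/K_0\rfloor$. The function $h_R(+)-h_R$ is nonnegative, and its mean on the infinite lattice is $h_R(+)-G(x)$. By Lemma \ref{L1} and (\ref{plus}), its mean given any spins outside $V_r$ is at most $C|x|^{3/4}/r$. That conditional mean equals $h_R(+)-g_r$, which is at least $G(x)-g_r$.
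\end{proof}

Put $g_{1/3}=\sigma_0\sigma_x$ and $D_r=g_{r/3}-g_r$. For any power $R$ of three,
\begin{equation}\label{dec}
\sigma_0\sigma_x-G(x)=\sum_{r\le R}D_r+\big(g_R-G(x)\big).
\end{equation}
The term $D_r$ is bounded by $Ca(r)$. It depends only on $\bar V_r$, the set $V_r$ together with its neighbors. Its BG mean given the spins outside $V_r$ is zero.

\begin{proof}[Proof of Theorem \ref{T1}]
Averaging $\nu$ over translations preserves $G_\nu$ and does not increase $I$, so in (a) and (b) we assume that $\nu$ is translation invariant. Brackets without a subscript refer to $\mu$. We use the classical entropy inequality and its usual consequence \cite{BG}:
\begin{gather}
\theta\av F_\nu\le I+\log\av{e^{\theta F}},\label{ent}\\
\av{e^{\theta F}}\le e^{v\theta^2/2}\ \text{ for all real }\theta\quad\Longrightarrow\quad|\av F_\nu|\le\sqrt{2vI}.\label{sub}
\end{gather}

\emph{(a)} Use (\ref{dec}) with $R$ the largest power of three not exceeding $\varepsilon^{-1/2}/8$. Then $R>2|x|$, and the last term is at most $C|x|^{3/4}\sqrt\varepsilon$ in absolute value.

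For $r\le2|x|$, choose greedily at least $cN/r^2$ disjoint translates of $\bar V_r$. Let $F$ be the average of the corresponding translates of $D_r$. Given the spins outside the translates of $V_r$, these variables are independent and centered. By Hoeffding's lemma, (\ref{sub}) applies with $v=Ca(r)^2r^2/N$. Hence $|\av{D_r}_\nu|\le Cr^{3/4}\sqrt\varepsilon$, and these scales contribute at most $C|x|^{3/4}\sqrt\varepsilon$ in total.

The scales $2|x|<r\le R$ are treated together. Let $R_*\ge R$ be the largest power of three not exceeding $L/8$. The set $S_r=2r\mathbb Z^2\cap\Lambda_{R_*}$ has $(R_*/r)^2$ points. Let $F_r$ be the average of the translates of $D_r$ by $S_r$, and let $\Gamma_r$ be the complement of $V_r+S_r$. Inside $\Lambda_{R_*}$, the set $\Gamma_r$ consists of the lines whose coordinate is an odd multiple of $r$. Hence $\Gamma_{3r}\subset\Gamma_r$, and every $F_{r'}$ with $r'>r$ depends only on the spins of $\Gamma_r$. Given those spins, the terms of $F_r$ are independent and centered.

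We can therefore apply Hoeffding's lemma scale by scale, starting from the smallest. It shows that (\ref{sub}) applies to $F=\sum_rF_r$ with
\[
v=C\sum_{2|x|<r\le R}\frac{a(r)^2r^2}{N}\le\frac{C|x|^{3/2}\log(1/u)}{N}.
\]
Since $\av F_\nu=\sum_r\av{D_r}_\nu$, adding the three contributions and dividing by $G(x)$ proves (\ref{main}).

\emph{(b)} Attach FK bonds to the spins by the same rule under $\mu$ and $\nu$. This leaves $I$ unchanged. Let $k=\lceil C_1\log(1/\varepsilon)\rceil$ with $C_1$ large. Let $X$ indicate that the clusters of $0$ and $x$ are distinct and that each reaches distance $k$ from its site. Put
\[
Y=X+\mathbf 1\{0\leftrightarrow x\},\qquad Y'=\sigma_0\sigma_x(1-Y).
\]
Then $|\sigma_0\sigma_x-Y-Y'|\le2X$. We estimate the three variables in turn.

Let $b_r$ indicate that $\Lambda_{2r}$ contains a dual-open path of diameter at least $r/2$. If $b_r=0$, planar duality shows that this box has exactly one cluster of diameter at least $r$, and that this cluster crosses the box. Let $r$ run through $k,2k,4k,\dots$ up to the first value that is at least $|x|$. Suppose all these $b_r$ and their translates by $x$ vanish. Then the large clusters at successive scales are nested, and at the last scale the one around $x$ meets the one around $0$. So $X=0$.

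By (P5), $b_r=1$ has conditional probability at most $Ce^{-cr}$ given the bonds outside $\Lambda_{4r}$. Apply (\ref{ent}) to the sum of at least $cN/r^2$ translates of $b_r$ with disjoint such boxes, taking $\theta$ to be a small multiple of $r$. This gives $\av{b_r}_\nu\le Cr\varepsilon+Ce^{-cr}$. Summing over scales,
\[
\av X_\nu\le C(|x|+k)\varepsilon+Ce^{-ck}.
\]
The same geometric argument gives $0\le\phi(Y)-G(x)=\phi(X)\le Ce^{-ck}$.

The variable $Y$ depends only on the bonds within distance $k$ of $\{0,x\}$. Given the bonds beyond distance $2k$, its BG mean is within $Ce^{-ck}$ of $\phi(Y)$. To see this, couple the boundary conditions monotonically while exploring the dual clusters attached to the boundary in the free configuration. By (P5) they miss the support of $Y$ except with probability $Ce^{-ck}$, and the unexplored region is wired in all the configurations. Now take at least $cN/k^2$ disjoint translates of the larger neighborhood and condition on them one at a time. Hoeffding's lemma and (\ref{ent}) give
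\[
|\av Y_\nu-G(x)|\le Ck\sqrt\varepsilon+Ce^{-ck}.
\]

Finally, if $Y=0$, one of the two sites has a cluster of radius less than $k$, and reversing its sign reverses $Y'$. So, given the bonds, the same translates of $Y'$ are independent and symmetric under $\mu$. By (\ref{sub}), $|\av{Y'}_\nu|\le Ck\sqrt\varepsilon$. The choice of $k$ completes the proof.

\emph{(c)} If $\xi\le n$, then $G_\nu(x)<G(x)/2$ for some $|x|\le n+1$. At $\beta_c$, part (a) forces $\varepsilon\ge c/n^2$. For $\beta>\beta_c$ we have $G\ge m_*^2$, where $m_*>0$ is the spontaneous magnetization, and part (b) forces $\varepsilon\ge c/n$. Since $n\le cL$, the lower bounds on $I$ follow.

For the upper bounds, condition the joint BG law of spins and bonds on a bond event $E$ on which all clusters have diameter at most $n$. Let $\nu$ be the resulting law of the spins. It is symmetric, its two-point function vanishes beyond distance $n$, and $I\le-\log\Pr(E)$.

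At $\beta_c$, cover the torus by at most $CN/n^2$ boxes of radius $\lfloor n/4\rfloor$. Let $E$ say that none of them is connected to the boundary of the concentric box of twice the radius. By FKG and (P1), $\Pr(E)\ge e^{-CN/n^2}$. For $\beta>\beta_c$, let $E$ say that all bonds crossing a grid of mesh between $n/2$ and $n$ are closed. Then $\Pr(E)\ge e^{-CN/n}$.
\end{proof}

\section{Implications for magnetic feedback}

We now turn to the environment of \cite{VC}, allowing several feedback loops and nonlinear laws. Divide the torus into $\ell\times\ell$ blocks $B$, where $\ell$ is a large even divisor of $L$. Write $M_A=\sum_{y\in A}\sigma_y$. Each block feels a restoring field $H(M_B)$, which means that $H$ is odd and $mH(m)\le0$. The equilibrium distribution is
\begin{equation}\label{fb}
\nu(\sigma)\propto\mu(\sigma)\prod_Bw(M_B),\qquad w(m)=\exp\Big(\beta\int_0^mH(m')\,dm'\Big).
\end{equation}
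More generally, we admit any even $w\ge0$ that is nonincreasing in $|m|$ and has $w(0)=1$.

The \emph{linear law} $H=-\lambda m/\ell^2$ gives $w(m)=\exp(-\beta\lambda m^2/2\ell^2)$, and $\lambda=\infty$ means the constraint $M_B=0$. The model of \cite{VC} at zero mean field is the linear law with $\ell=L$. A Metropolis step satisfies detailed balance for (\ref{fb}) in that case when $H$ is evaluated midway between the old and new magnetizations.

\begin{theorem}\label{T2}
Let $\nu$ be given by (\ref{fb}) and let $1\le|x|\le\ell/100$. The constants in (a)--(c) do not depend on $w$, $\ell$ or $L$.
\begin{itemize}
\item[(a)] At $\beta_c$, for every site $y$,
\[
\left|\frac{\av{\sigma_y\sigma_{y+x}}_\nu}{G(x)}-1\right|\le C\,\frac{|x|}{\ell}.
\]
\item[(b)] For $\beta>\beta_c$, $\;|G_\nu(x)-G(x)|\le C\big(|x|/\ell+\ell^{-1/2}\log\ell\big)$.
\item[(c)] For the linear law, $\xi\asymp\ell$ whenever $\beta=\beta_c$ and $C\ell^{-7/4}\le\lambda\le\infty$, or $\beta>\beta_c$ and $C/\ell\le\lambda\le\infty$.
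\item[(d)] At $\beta_c$, for the linear law with $\ell=L$ and fixed $0<\lambda<\infty$,
\[
\frac{N}{\beta\av{M^2}_\nu}=\lambda+\kappa_LL^{-7/4}+O_\lambda(L^{-7/2}),
\]
where $\kappa_L$ is bounded and independent of $\lambda$.
\end{itemize}
\end{theorem}

Part (d) proves the EFT relation (\ref{eft}) at the critical point, with an error term and an intrinsic value of $N/\chi_T$. Part (c) shows that the same feedback has $\xi\asymp L$. It also shows how to obtain the effect sought in \cite{VC}: for any fixed $\lambda>0$, a number $j$ of loops gives $\xi\asymp L/\sqrt j$ as long as the blocks are large. The rate $1/\ell$ in (a) cannot be improved, because it is already the order of the finite-size correction to the energy when $w\equiv1$ and $\ell=L$ \cite{FF}.

The reason for (a) is that the critical fluctuations of a distant part of the block smooth out any feedback law. To show this we need a Fourier bound. Camia, Garban and Newman \cite{CGN} proved it for the scaling limit with plus, minus or free boundary conditions. We follow their idea of using squares whose magnetization is of order $1/|t|$, and obtain a lattice version for all boundary spins.

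\begin{lemma}\label{L3}
At $\beta_c$, let $Q$ be a square of side $n\le L/2$. Let $\av\cdot^\tau$ be the BG mean given arbitrary spins $\tau$ outside $Q$. For $A\subset Q$ and $|t|\le\pi/2$,
\begin{gather}
\av{M_A^4}^\tau\le Cn^{15/2},\qquad\operatorname{Var}^\tau M_Q\ge cn^{15/4},\label{mom}\\
\big|\av{e^{itM_Q}}^\tau\big|\le C\exp\big(-cn^2|t|^{16/15}\big).\label{char}
\end{gather}
\end{lemma}

\begin{proof}
For four sites of $Q$, let $\rho$ be the least of their distances to one another and to the complement of $Q$. Conditioning outside four boxes bounds their correlation in absolute value by $\pi_1(\lfloor\rho/2\rfloor)^4\le C(1+\rho)^{-1/2}$. Summing over the sites gives the first bound.

For large $n$, take a central box $\Lambda$ of radius $R\asymp n$ whose enlargement by the factor $K_0$ lies in $Q$. Spin covariances are nonnegative by FKG, so $\operatorname{Var}^\tau M_Q\ge\operatorname{Var}^\tau M_\Lambda$. By Lemma \ref{L1} this is at least $c\sum_{y,z\in\Lambda}G(y-z)\ge cn^{15/4}$. For bounded $n$ the claim is clear.

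Let $M'$ be an independent copy of $M_Q$. From $\cos z\le1-z^2/2+z^4/24$ and (\ref{mom}), there is a small $\eta>0$ such that
\[
\big|\av{e^{itM_Q}}^\tau\big|^2=\av{\cos t(M_Q-M')}^\tau\le1-ct^2n^{15/4}\qquad\text{if }|t|n^{15/8}\le\eta.
\]
For $0<|t|\le\eta$, a square of side $k=\lfloor(\eta/|t|)^{8/15}\rfloor$ therefore has a characteristic function of modulus at most $1-c$, whatever its surroundings. For $\eta<|t|\le\pi/2$ the same holds with $k=1$, since the squared modulus is then $1-\operatorname{Var}(\sigma)\sin^2t$. Place $\lfloor n/(k+1)\rfloor^2$ non-adjacent squares of side $k$ in $Q$ and condition on all other spins. The characteristic function factorizes, and (\ref{char}) follows.
\end{proof}

Put $s=\ell^{15/8}$. Take two non-adjacent squares $Q_1,Q_2$ of side $\lfloor\ell/10\rfloor$ and fix all other spins. Let $p$ be the conditional BG law of $M_{Q_1}+M_{Q_2}$. All values of magnetizations below are even integers. Define
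\[
\tilde w(m)=\sum_jp(j)\,w(m+j),\qquad\zeta=\frac1s\sum_{|m|\le s}w(m).
\]

\begin{lemma}\label{L4}
At $\beta_c$, uniformly in the fixed spins and in $w$,
\[
\tilde w(m)\le C\zeta,\qquad|\tilde w(m+2)-\tilde w(m)|\le C\zeta/s.
\]
For each $K$ there is $c_K>0$ such that $\tilde w(m)\ge c_K\zeta$ for $|m|\le Ks$ and all large $\ell$.
\end{lemma}

\begin{proof}
Let $\varphi_i$ be the characteristic function of $M_{Q_i}$. Then
\begin{equation}\label{inv}
p(m)=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-itm}\varphi_1(t)\varphi_2(t)\,dt .
\end{equation}
By (\ref{char}), $p(m)\le C/s$ and $|p(m+2)-p(m)|\le C/s^2$.

We claim that $p(m)\ge c_K/s$ for $|m|\le Ks$ and large $\ell$. Otherwise there is a sequence with $\ell\to\infty$, $m/s\to z$ and $sp(m)\to0$. By (\ref{mom}), we may assume that both variables $M_{Q_i}/s$ converge in law. The limiting characteristic functions are bounded by $C\exp(-c|t|^{16/15})$. Since $16/15>1$, the limits have densities $f_i$ that are entire functions, and hence are positive almost everywhere on the real line. Dominated convergence in (\ref{inv}) gives $sp(m)\to2(f_1*f_2)(z)>0$, a contradiction.

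Every admissible $w$ is a nonnegative combination of indicators $\mathbf 1\{|m|\le b\}$ with $0\le b\le\infty$. Both $\tilde w$ and $\zeta$ are linear in $w$, so it suffices to treat one indicator. Then $\zeta\asymp\min\{1,(1+b)/s\}$ and $\tilde w(m)=\sum_{|j|\le b}p(j-m)$. The upper and lower bounds follow from those on $p$. The increment is at most $C(1+b)/s^2$ term by term, and at most $C/s$ by telescoping.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{(a)} Move the origin to $y$. Use (\ref{dec}) with $R$ the largest power of three not exceeding $\ell/16$. Then $R>2|x|$, and $\Lambda_R$ meets at most four blocks. Fix the spins $\tau$ outside these blocks. The conditional law under $\nu$ is the BG law $\av\cdot^\tau$ weighted by their factors $w(M_B)$.

In the interior of each of these blocks, choose squares $Q_1,Q_2$ as above, disjoint from $\Lambda_R$. Let $M_B'$ be the magnetization of the rest of the block. Summing over the spins of the squares, any $F$ that does not depend on them has conditional mean
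\[
\frac{\av{FW}^\tau}{\av W^\tau},\qquad W=\prod_B\frac{\tilde w_B(M_B')}{\zeta}.
\]
Here $\tilde w_B$ also depends on the spins adjacent to the squares, none of which lies in $V_R$. By Lemma \ref{L4}, $W\le C$. By (\ref{mom}), applied to the quarters of each block, there is a fixed $K$ such that all $|M_B'|\le Ks$ with probability at least $1/2$. Hence $\av W^\tau\ge c$.

Obtain $\sigma'$ from $\sigma$ by resampling $V_r$ from its conditional BG law. Since $D_r$ has conditional mean zero, $\av{D_r(\sigma)W(\sigma')}^\tau=0$. The increment bound of Lemma \ref{L4} and (\ref{mom}) now give
\[
|\av{D_rW}^\tau|\le Ca(r)\av{|W(\sigma)-W(\sigma')|}^\tau
\le\frac{Ca(r)}{s}\sum_B\av{|M_{V_r\cap B}|}^\tau\le\frac{Ca(r)\,r^{15/8}}{s}.
\]
As $a(r)\le|x|^{3/4}/r$, the sum over $r\le R$ is at most $C|x|^{3/4}/\ell$. The last term of (\ref{dec}) obeys the same bound. Average over $\tau$ and divide by $G(x)$.

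\emph{(b)} Delete the $O(N/\ell)$ bonds needed to split the torus into identical half-blocks. This changes probabilities by a factor of at most $e^{CN/\ell}$. The two halves of a block then have independent magnetizations with the same symmetric law. By the Cauchy--Schwarz inequality they cancel with probability at least $1/(\ell^2+1)$. Hence $\av{\prod_Bw(M_B)}\ge e^{-CN/\ell}$, and
\begin{equation}\label{cost}
0\le I\le\sum_B\av{\log w(M_B)}_\nu+CN/\ell\le CN/\ell .
\end{equation}
Now apply Theorem \ref{T1}(b).

\emph{(c)} Parts (a) and (b) give $\xi\ge c\ell$. Suppose that $\xi\ge K\ell$ for a large integer $K$, and let $\Lambda$ be a square of side $K\ell$. Averaged over the position of $\Lambda$,
\begin{equation}\label{win}
\av{M_\Lambda^2}_\nu\ge\frac12\sum_{y,z\in\Lambda}G(y-z).
\end{equation}
On the other hand, $\Lambda$ consists of at most $K^2$ whole blocks and $CK$ parts of blocks.

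Let $\beta=\beta_c$, and condition outside one block $B$. If $A$ lies in one half of $B$, place $Q_1,Q_2$ in the other half. The bounds $W\le C$ and $\av W^\tau\ge c$ give $\av{M_A^2}_\nu\le Cs^2$. By the triangle inequality this extends to every $A\subset B$. The bounds on $p$ show that the conditional BG probability of $M_B=m$ is at most $C/s$, and at least $c/s$ when $|m|\le s$. So, for $\lambda\ge\ell^{-7/4}$,
\[
\av{M_B^2}_\nu\le C\,\frac{\sum_mm^2w(m)}{\sum_{|m|\le s}w(m)}\le\frac{C\ell^2}{\lambda}.
\]
Minkowski's inequality gives
\begin{equation}\label{mink}
\av{M_\Lambda^2}_\nu^{1/2}\le Cs\big(K+K^2(\lambda\ell^{7/4})^{-1/2}\big).
\end{equation}
If $\lambda\ell^{7/4}\ge K^2$, then (\ref{win}) and (\ref{mink}) imply $cK^{15/8}\le CK$. This is false for large $K$.

Let $\beta>\beta_c$. All blocks are equivalent under translation, so (\ref{cost}) gives $\av{M_B^2}_\nu\le C\ell^3/\lambda$. A part of a block has magnetization at most $\ell^2$ in absolute value. If $\lambda\ell\ge K^2$, then $\av{M_\Lambda^2}_\nu^{1/2}\le CK\ell^2$, whereas (\ref{win}) requires at least $cK^2\ell^2$. This again fails for large $K$.

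\emph{(d)} Let $P(m)=\mu(M=m)$ and $\varphi(t)=\av{e^{itM}}$. We have just seen that $P(0)\ge c/s$, and Lemma \ref{L3} gives $|\varphi(t)|\le C\exp(-c|ts|^{16/15})$. Expanding the cosine in $P(m)=\pi^{-1}\int_{-\pi/2}^{\pi/2}\cos(tm)\varphi(t)\,dt$, we obtain for all even $m$
\[
\frac{P(m)}{P(0)}=1-\frac{\alpha m^2}{2}+O\Big(\frac{m^4}{s^4}\Big),\qquad
\alpha=\frac{\int t^2\varphi}{\int\varphi}=O(s^{-2}).
\]
Put $v=N/(\beta\lambda)$, so that $w(m)=e^{-m^2/2v}$. By Poisson summation, the normalized moments of $w$ of orders $2,4,6$ equal the Gaussian ones up to errors exponentially small in $v$. Therefore
\[
\av{M^2}_\nu=v\,\frac{1-3\alpha v/2+O(v^2/s^4)}{1-\alpha v/2+O(v^2/s^4)},\qquad
\frac1{\av{M^2}_\nu}=\frac1v+\alpha+O\Big(\frac v{s^4}\Big).
\]
Multiply by $N/\beta$ and set $\kappa_L=\alpha s^2/\beta$.
\end{proof}

\emph{Where do the critical fluctuations go under a global loop?} Take $\ell=L$ and fix $\lambda>0$. At $\beta_c$, consider the structure factor $\widehat G_\nu(q)=\sum_xe^{iq\cdot x}G_\nu(x)\ge0$. By (d), $\widehat G_\nu(0)\to1/(\beta\lambda)$. By (a), a square $\Lambda$ of side $\lfloor cL\rfloor$ satisfies
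\begin{equation}\label{opal}
cL^{15/4}\le\av{M_\Lambda^2}_\nu=\frac1N\sum_q|\widehat{\mathbf 1}_\Lambda(q)|^2\,\widehat G_\nu(q).
\end{equation}
We have $|\widehat{\mathbf 1}_\Lambda(q)|\le CL/|q|$ and $\sum_q\widehat G_\nu(q)=N$. So for large $C'$, the wave vectors with $|q|\ge C'L^{-7/8}$ supply at most half of the lower bound. By Parseval's identity, $\widehat G_\nu(q)\ge cL^{7/4}$ for some $q$ with $0<|q|<C'L^{-7/8}$. Critical opalescence thus survives at small nonzero wave vectors.

For $\beta>\beta_c$, (\ref{cost}) gives $\av{(M/N)^2}_\nu\le C/(\lambda L)$. This agrees with the vanishing magnetization reported in \cite{VC}. But by (b), $\av{(M_\Lambda/|\Lambda|)^2}_\nu\to m_*^2$ for every square whose side tends to infinity and is $o(L)$. The system keeps its full spontaneous order on all these scales, and the order cancels only in the total.

A weaker conclusion holds at $\beta_c$ in every dimension $d\ge3$, with $N=L^d$ and constants depending on $d$. For $r,|x|\le L/8$, let $g$ be the BG mean of $\sigma_0\sigma_x$ given the spins at distance at least $r$ from $\{0,x\}$. The function $\sigma_0+\sigma_x-\sigma_0\sigma_x$ is increasing. So FKG and Griffiths' inequalities place all values of $g$, and also $G(x)$, in an interval of length $4\pi_1(r)$. Applying (\ref{sub}) to disjoint translates of $\sigma_0\sigma_x-g$ gives, for every $\nu$,
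\[
|G_\nu(x)-G(x)|\le4\pi_1(r)+Cr^{d/2}\sqrt\varepsilon .
\]
Now use $\pi_1(r)\le Cr^{-c}$, which is Theorem 1.2 of the recent preprint \cite{Pei}, and $G(x)\ge c|x|^{1-d}$ \cite{Sim,MMS}. Taking $r=\lfloor\varepsilon^{-1/(2d)}\rfloor$ gives $\xi\ge\varepsilon^{-c}$ for small $\varepsilon$. The proof of (\ref{cost}) works in every dimension, so a global loop leaves $\xi\ge L^c$.

\section{Concluding remarks}

Velazquez and Curilef separated the \emph{intrinsic} properties of a system from those that are \emph{relative} to its environment, and they placed all critical behavior in the second class. Theorems \ref{T1} and \ref{T2} show that the division depends on the length scale. In the 2D Ising model at $\beta_c$, the two-point function is intrinsic at distances much smaller than $\sqrt{N/(1+I)}$, and a suitable environment can erase it beyond a multiple of that distance. Under magnetic feedback the dividing length is the size of the region served by one loop. The variance of the total magnetization is a single Fourier mode and does not determine $\xi$.

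This bears on the use of feedback against critical slowing down, which was suggested in \cite{VC}. A single spin flip changes $M_\Lambda$ by at most $2$. Using $M_\Lambda$ as a test function for the spectral gap, (\ref{opal}) shows that any reversible single-flip algorithm with a global loop has a relaxation time of at least $cL^{7/4}$ sweeps at $\beta_c$, for every $\lambda$.

Three questions are left open. First, for local loops we have located the scale at which correlations drop below half of their BG value, but we have not proved exponential decay beyond it. At $\beta_c$ and $\lambda=\infty$, (\ref{mink}) does give the normal bound $\av{M_\Lambda^2}_\nu\le C\ell^{7/4}|\Lambda|$ on all larger scales. Second, we have not determined the sign of the finite-size susceptibility, at or below the critical temperature. Third, the bound for $d\ge3$ is not sharp. In three dimensions, scaling suggests a least cost per spin of order $\xi^{-3}$.

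\end{document}
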